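\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\CF{\mathcal F}\def\CG{\mathcal G}\def\CJ{\mathcal J}
\def\CM{\mathcal M}\def\CR{\mathcal R}\def\CV{\mathcal V}
\def\frkK{\mathfrak K}\def\frkc{\mathfrak c}
\def\one{\mathbf 1}\def\eps{\varepsilon}\def\gc{\gamma_c}
\def\tmu{\widetilde\mu}

\title{What does a single trajectory of the supercritical GMC do?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
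Bertacco and Hairer proved that supercritical Gaussian multiplicative chaos, viewed as a process in the cutoff parameter, converges in the sense of finite-dimensional distributions. We upgrade this to an almost sure description of the trajectory, in every dimension and at every supercritical temperature. The convergence holds on path space, and almost every trajectory equidistributes according to the conditional law of the limit. The trajectory also obeys a functional law of the iterated logarithm, with a limit set given explicitly by the critical chaos. Its lower and upper envelopes are determined by exact integral tests.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian multiplicative chaos (GMC) gives a meaning to $e^{\gamma X(x)}dx$ when $X$ is a log-correlated Gaussian field on $\R^d$. Up to and including the critical value $\gc=\sqrt{2d}$, suitably normalised approximations converge in probability. Above $\gc$ they converge only in law, so a given realisation keeps fluctuating as the cutoff is removed. This article describes those fluctuations.

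\paragraph{The field.}
We work in the setting of \cite{BH}. Let $\frkK:\R^d\to\R$ be smooth, radial, positive definite and supported in the unit ball, with $\frkK(0)=1$. Let $(X_t(x))$ be the centred Gaussian process, continuous in $t$ and smooth in $x$, with
\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}\frkK(e^u(x-y))\,du\;.
\]
We write $(\CF_t)$ for its filtration and $X$ for the limiting $\star$-scale invariant field. The increments $(X_{t+s}-X_t)_{s\ge0}$ are independent of $\CF_t$ and have the law of $(X_s(e^t\cdot))_{s\ge0}$. Their restrictions to two sets at distance at least $e^{-t}$ are independent.

\paragraph{Critical and supercritical chaos.}
By \cite{DRSVa,DRSVb}, there is a stationary random Radon measure $\mu_{\gc}$ such that, for every cube $Q$, one has $\mu_{\gc}(Q)\in(0,\infty)$ and
\begin{equation}\label{e:crit}
\int_Q(\gc t-X_t)e^{\gc X_t-dt}dx\to\mu_{\gc}(Q)\;,\qquad
\sqrt t\int_Qe^{\gc X_t-dt}dx\to\sqrt{2/\pi}\,\mu_{\gc}(Q)\;.
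\end{equation}
The first limit holds almost surely and the second in probability. From now on we fix $\gamma>\gc$ and set
\[
\alpha=\gc/\gamma\in(0,1)\;,\qquad
\mu_t(dx)=\mu_{\gamma,t}(dx)=t^{\frac3{2\alpha}}e^{\gamma(X_t(x)-\gc t)+dt}dx\;.
\]
Madaule, Rhodes and Vargas \cite{MRV}, building on \cite{Mad}, showed that $\mu_t$ converges in law to an $\alpha$-stable atomic measure with intensity proportional to $\mu_{\gc}$. Other approximations are treated in \cite{BHu}. Bertacco and Hairer identified the joint limit at finitely many nearby times.

\begin{theorem}[{\cite[Theorem~C and Corollary~D]{BH}}]\label{th:BH}
There are a constant $c_\gamma>0$ and a continuous random field $\Psi$ with the following properties. Let $X'$ be a copy of $(X_t)$ independent of $\Psi$, and put
\[
Z=c_\gamma\mu_{\gc}\;,\qquad F_s(y)=e^{\gamma(X'_s(y)-\gc s)+ds}\;,\qquad R_s=\int_{\R^d}e^{\gamma\Psi(y)}F_s(y)\,dy\;.
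\]
Then $0<\E R_0^\alpha<\infty$. As $t\to\infty$, the process $(\mu_{t+s})_{s\ge0}$ converges $\sigma(X)$-stably, in the finite-dimensional sense, to a process $\nu$ such that, for $f_i\in C_c^+(\R^d)$,
\begin{equation}\label{e:nu}
\E\bigl[e^{-\sum_{i\le n}\nu_{s_i}(f_i)}\,\big|\,X\bigr]=e^{-Z(\Theta_{\mathbf s}(f_1,\dots,f_n))}\;,\qquad
\Theta_{\mathbf s}(\theta)=\frac{\E[(\sum_i\theta_iR_{s_i})^\alpha]}{\E R_0^\alpha}\;.
\end{equation}
\end{theorem}

Stable convergence means convergence in law jointly with $X$. Since $\mu_t$ and $\mu_{t+s}$ have the same limit law, $\E R_s^\alpha$ does not depend on $s$.

\subsection{Overview of the main results}

Theorem~\ref{th:BH} concerns the law of the process in a bounded time window. We follow one realisation of $t\mapsto\mu_t$ over the whole half-line. Theorem~\ref{th:A} shows that this realisation alone reproduces the conditional law of $\nu$. Theorems~\ref{th:B} and~\ref{th:C} describe the most extreme configurations that it ever visits. For instance, almost surely,
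\[
\liminf_{t\to\infty}\,(\log t)^{\frac{1-\alpha}\alpha}\mu_t([0,1]^d)=\alpha(1-\alpha)^{\frac{1-\alpha}\alpha}Z([0,1]^d)^{1/\alpha}\;.
\]
At the times which realise this limit, freezing disappears: the Gibbs measure has no macroscopic atom and approaches the normalised critical chaos.

\begin{remark}
In \cite{BH}, Theorem~\ref{th:BH} is compared with the convergence of a normalised random walk, in logarithmic time, to an Ornstein--Uhlenbeck process $U$. In that comparison our results correspond to Donsker's theorem, the almost sure central limit theorem, Strassen's law \cite{Str} and the Kolmogorov--Erd\H os test \cite{Erd}. The test that we find for the lower envelope is exactly the one obeyed by $U_t^2/2$.
\end{remark}

The proofs require events of probability about $1/t$, and pairs of such events, to be estimated up to constant factors. We therefore prove a conditional version of \eqref{e:nu} with polynomially small \emph{relative} error, together with a decoupling of distant times (Proposition~\ref{pr:main}).

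\paragraph{Earlier work.}
For branching Brownian motion, the ergodic theorem for the extremes was conjectured in \cite{LS} and proved by Arguin, Bovier and Kistler \cite{ABK}. Like them, we condition at an intermediate time and decouple distant times. For branching random walks, almost sure fluctuations were studied by Hu and Shi \cite{HS}, and Hu \cite{Hu15} proved an integral test analogous to Theorem~\ref{th:C}(ii). For the opposite direction, \cite{Hu16} states a law with a triple logarithm for the extremal particle. The scale found here for $\log\mu_t$ is a double logarithm, because times at distance $t^\eps$ already decouple; we make no claim about branching random walks. Our lower test and limit set have the same form as those of Breiman \cite{Bre} and Wichura \cite{Wic} for stable subordinators and sums of independent variables.

In Section~\ref{s:tail} we compare a tail probability with a solution of the heat equation ahead of the front. This idea comes from work on the Fisher--KPP equation, in particular \cite{NRR}. Chen--Stein approximation was recently applied to power variations of critical chaos by Wong \cite{Won}, who suggested using it for supercritical chaos.

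\section{Main results}

Let $\CM$ be the space of non-negative Radon measures on $\R^d$ with the vague topology. We give $C(\R_+,\CM)$ the topology of locally uniform convergence.

\subsection{Convergence along a trajectory}

\begin{theoremA}\label{th:A}
(i) The process $\nu$ has a continuous version, and $\mu_{t+\cdot}\to\nu$ holds $\sigma(X)$-stably in $C(\R_+,\CM)$. The conditional law $\mathbf P_Z$ of $\nu$ given $X$ is invariant under time shifts.

(ii) Almost surely, for every bounded continuous $\Phi:C(\R_+,\CM)\to\R$,
\[
\lim_{T\to\infty}\frac1T\int_1^T\Phi(\mu_{t+\cdot})\,dt=\int\Phi\,d\mathbf P_Z\;.
\]
\end{theoremA}

\subsection{A functional law of the iterated logarithm}

For $x\ge0$ and $m\in\CM$, define
\[
J(x)=\sup_{\theta\ge0}(\theta^\alpha-\theta x)=(1-\alpha)\Bigl(\frac\alpha x\Bigr)^{\frac\alpha{1-\alpha}}\;,\qquad
\CJ(m)=\int_{\R^d}J\Bigl(\frac{dm}{dZ}\Bigr)dZ\;.
\]
Here $dm/dZ$ is the density of the absolutely continuous part of $m$.

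\begin{theoremA}\label{th:B}
Almost surely, the set of limit points in $\CM$ of $\xi_t=(\log t)^{(1-\alpha)/\alpha}\mu_t$, as $t\to\infty$, equals $\{m\in\CM:\CJ(m)\le1\}$.
\end{theoremA}

\subsection{The exact envelopes}

Call $f\ge0$ \emph{admissible} if it is H\"older continuous on a closed cube with integer vertices, vanishes outside that cube, and is not identically zero. Small values of $\mu_t(f)$ correspond to large values of
\[
\Lambda_t(f)=J\bigl(\mu_t(f)/Z(f^\alpha)^{1/\alpha}\bigr)=\sup_{\theta\ge0}\bigl(\theta^\alpha Z(f^\alpha)-\theta\mu_t(f)\bigr)\;.
\]

\begin{theoremA}\label{th:C}
Let $f$ be admissible and let $\lambda,h:[1,\infty)\to[1,\infty)$ be non-decreasing.

(i) The probability that $\Lambda_t(f)\ge\lambda(t)$ for arbitrarily large $t$ is $0$ or $1$ according as
\[
\int_1^\infty\sqrt{\lambda(t)}\,e^{-\lambda(t)}dt
\]
converges or diverges. In particular, $\limsup_{t\to\infty}(\Lambda_t(f)-\log t)/\log\log t=3/2$ almost surely.

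(ii) Almost surely, $\limsup_{t\to\infty}\mu_t(f)^\alpha/h(t)$ is $0$ or $\infty$ according as $\int_1^\infty dt/h(t)$ converges or diverges.
\end{theoremA}

\begin{corollaryA}\label{co:D}
Let $Q$ be a closed cube with integer vertices. Almost surely,
\[
\liminf_{t\to\infty}\xi_t(Q)=\alpha(1-\alpha)^{(1-\alpha)/\alpha}Z(Q)^{1/\alpha}\;,
\]
and along every sequence of times realising this lower limit, $\mu_t|_Q/\mu_t(Q)$ converges weakly to $\mu_{\gc}|_Q/\mu_{\gc}(Q)$.
\end{corollaryA}

\begin{remark}
For random walks, such results are usually deduced from an almost sure coupling with the limit process. We prove them directly, and we do not obtain such a coupling.
\end{remark}

\subsection{Outline}

Section~\ref{s:prel} contains notation and basic estimates. Section~\ref{s:tail} studies the probability that one cube carries an unusually large mass. Section~\ref{s:lap} deduces the quantitative form of \eqref{e:nu}. Theorems~\ref{th:A}, \ref{th:C} and~\ref{th:B} are proved in Sections~\ref{s:A}, \ref{s:C} and~\ref{s:B} respectively. The classical tools (T1)--(T5) that we quote are stated in Appendix~\ref{s:tools}.

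\section{Background and preliminaries}\label{s:prel}

\subsection{Notation}

Set $Y_t=\gc X_t-2dt$, $Q_0=[0,1]^d$, and
\[
M_t(dx)=e^{Y_t(x)/\alpha+dt}dx\;,\qquad W_t(dx)=e^{Y_t(x)+dt}dx\;,
\]
so that $\mu_t=t^{3/(2\alpha)}M_t$. The \emph{cells of level $t$} of a cube form its coarsest partition into congruent cubes of side at most $e^{-t}$. There are $O(e^{dt})$ of them, and $x_\Delta$ denotes the centre of a cell $\Delta$.

Constants $c,C$, and those implicit in $\lesssim$, may depend on $d,\gamma,\frkK$ and on fixed data such as a cube or a test function. Given a large parameter $T$, we write $a\prec b$ if $|a|\le C_\eps T^\eps b$ for every $\eps>0$. A quantity is \emph{negligible}, written $O(T^{-\infty})$, if it is $O(T^{-N})$ for every $N$. Unless stated otherwise, the large parameter is $t$ in Section~\ref{s:tail} and $r$ afterwards.

\subsection{Some estimates on the field}

Let $\P_t^x$ have density $e^{Y_t(x)+dt}$ with respect to $\P$, so that
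\begin{equation}\label{e:tilt}
\E[e^{Y_t(x)}H]=e^{-dt}\E_t^x[H]\qquad\text{for }H\ge0\;.
\end{equation}
By the Cameron--Martin theorem, this change of measure adds $2d\int_0^{s\wedge t}\frkK(e^u(y-x))du$ to $Y_s(y)$. In particular, $B_s=Y_s(x)$, $s\le t$, becomes a centred Brownian motion of variance $2ds$. Put
\[
O_t(x)=\sup\bigl\{|Y_s(y)-Y_t(x)|+e^{-t}|\nabla Y_t(y)|:\ s\in[t,t+1],\ |y-x|\le20\sqrt d\,e^{-t}\bigr\}\;.
\]

\begin{lemma}\label{l:cell}
Under both $\P$ and $\P_t^x$, the variable $O=O_t(x)$ has Gaussian tails, uniformly in $t$ and $x$. For $\eps>0$, $L\ge0$ and $y\ge1$,
\[
\E_t^x\Bigl[e^O;\ \sup_{s\le t}B_s\le L,\ B_t+O\ge L-y\Bigr]\le C_\eps y^2(1+t)^\eps\min\Bigl\{\frac{1+L}{(1+t)^{3/2}},\frac1{1+t}\Bigr\}\;.
\]
\end{lemma}

\begin{proof}
Rescale space by $e^t$. Since $\frkK$ is smooth, the Gaussian fields in the definition of $O$ have bounded means and variances, and increments of variance $O(|s-s'|+|y-y'|^2)$, uniformly in $t$. The first claim follows from the Dudley and Borell--TIS inequalities.

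Write $m$ for the minimum in the statement. By reflection, the density of $L-B_t$ at $a>0$ on $\{\sup B\le L\}$ is at most $Ca\min(Lt^{-3/2},t^{-1})$. Hence $\P_t^x(\sup B\le L,B_t\ge L-y)\lesssim y^2m$. Split according to $k-1\le O<k$ and apply H\"older's inequality. For $\eta\in(0,1)$ this gives the bound
\[
C\sum_{k\ge1}e^{k-c\eta k^2}\bigl((y+k)^2m\bigr)^{1-\eta}\le C_\eta y^2m^{1-\eta}\;.
\]
Finally, $m\ge(1+t)^{-3/2}$.
\end{proof}

\begin{lemma}\label{l:barrier}
For a cube $Q$ and $L\ge1$, one has $\P(\sup_{s\ge0}\sup_QY_s>L)\lesssim Le^{-L}$.
\end{lemma}

\begin{proof}
Suppose that level $L$ is first reached during $[n,n+1)$. Then the centre $x$ of some cell of level $n$ satisfies $\sup_{s\le n}Y_s(x)\le L$ and $Y_n(x)+O_n(x)\ge L$. By \eqref{e:tilt} and Lemma~\ref{l:cell}, this has probability $\lesssim e^{-dn-L}L(1+n)^{-5/4}$. Sum over cells and over $n$.
\end{proof}

\begin{lemma}\label{l:vol}
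Let $\tau\ge1$ be a finite stopping time. Let $f\ge0$ be bounded, compactly supported and $\CF_\tau$-measurable, with $\int f>0$. For $u\in(0,1]$ and $a>0$,
\[
\P\Bigl(\sup_{s\le u}\bigl|\log\mu_{\tau+s}(f)-\log\mu_\tau(f)\bigr|>a\,\Big|\,\CF_\tau\Bigr)\lesssim e^{-ca^2/u}\;.
\]
\end{lemma}

\begin{proof}
After time $\tau$, the process $N_t=\int fe^{\gamma X_t-\gamma^2t/2}dx$ is a continuous martingale. Since $|\frkK|\le1$, it satisfies $d\langle N\rangle_t\le\gamma^2N_t^2dt$. Thus $\log\mu_t(f)$ has bounded drift and bounded rate of quadratic variation.
\end{proof}

\section{The mass of a single cube}\label{s:tail}

The aim of this section is to prove Proposition~\ref{pr:tail} and Lemma~\ref{l:two}.

\subsection{Setup and a priori bounds}

Fix $n$. A \emph{weight of size $K\ge2$} is a field $F=\sum_{i\le n}\theta_iF_{s_i}$ with $\theta_i,s_i\in[0,K]$. All weights are built from the same copy $X'$, independent of $(X_t)$. They are jointly stationary and have range of dependence $1$. Note that $(F_s(e^tx)M_t(dx))_{s\ge0}$ has the same law as $(M_{t+s})_{s\ge0}$.

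It helps to read Laplace transforms as void probabilities. Given $F$, let $\Pi$ be a Poisson process on $\R^d\times\R$ with intensity $F(y)dy\,\alpha^{-1}e^{-g/\alpha}dg$. For $A\subset\R^d$ and $\varphi:A\to\R$, let
\[
E_t(A,\varphi)=\{\exists\,x\in A,\ (e^tx,g)\in\Pi:\ \varphi(x)+Y_t(x)+g>0\}\;.
\]
Then
\begin{equation}\label{e:void}
\P(E_t(A,\varphi)^c)=\E\exp\Bigl(-\int_Ae^{\varphi(x)/\alpha}F(e^tx)M_t(dx)\Bigr)\;.
\end{equation}
We set $p(t,z)=\P(E_t(Q_0,-z))$ and $w(t,z)=e^zp(t,z)$. Clearly $w\le e^z$.

\begin{lemma}\label{l:apriori}
Let $F$ have size $K$, and let $z\in\R$.

(a) If $A$ is covered by $N$ cubes of side $e^{-t}$, then $\P(E_t(A,-z))\lesssim KNe^{-dt-z}$. In particular, $w\lesssim K$.

(b) One has $w(t,z)\lesssim K\exp(-cz/(K\sqrt{1+t}))$.

(c) If $T\ge3\vee t$ and $z\le(\log T)^4$, then $w(t,z)\prec K^3(1+t)^{-3/2}$, with large parameter $T$.
\end{lemma}

\begin{proof}
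Let $g_*$ be the largest mark of $\Pi$ above $Q_0$. Then $e^{g_*/\alpha}$ has the law of $\int_{Q_0}F$ divided by an independent standard exponential variable. Take $0\le\rho\le c/K$, with $c\le1$ so small that $q=\alpha(1+\rho)\le(1+\alpha)/2$. By subadditivity over the cells of level $s\le K$, followed by \eqref{e:tilt} and Cauchy--Schwarz,
\[
\E M_s(Q_0)^q\le\sum_\Delta\E e^{(1+\rho)(Y_s(x_\Delta)+O_s(x_\Delta))}\lesssim\E_s^x[e^{\rho B_s+2O}]\lesssim e^{C\rho^2s}\lesssim1\;.
\]
Hence $\E e^{(1+\rho)g_*}\lesssim K$, and consequently $\E[e^{g_*}(1+g_*^+)^2]\lesssim K^3$.

On a cube of side $e^{-t}$ with centre $x$, the event $E_t$ forces $Y_t(x)+O_t(x)+g_*>z$, for a copy of $g_*$ independent of $Y$. By Markov's inequality this has probability $\lesssim Ke^{-dt-(1+\rho)z+C\rho^2t}$. Taking $\rho=0$ gives (a), and taking $\rho=c/(K\sqrt{1+t})$ gives (b).

For (c), let $L=(\log T)^4$. Since $w\le e^z$, we may assume $|z|\le L$. By Lemma~\ref{l:barrier}, the event that $Y$ ever exceeds $2L$ on $Q_0$ contributes negligibly to $w$. Off that event, each cell contributes to $p$ at most
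\[
e^{-dt-z}\,\E_t^x\bigl[e^{O+g_*};\ \sup B\le2L,\ B_t+O\ge2L-(3L+g_*^+)\bigr]\;.
\]
Apply Lemma~\ref{l:cell} conditionally on $g_*$ and sum over cells.
\end{proof}

\subsection{Locality}

When $\varphi$ is very negative, different points contribute additively to the exponent in \eqref{e:void}, as if $\varphi$ were locally constant.

\begin{lemma}\label{l:local}
Let $U$ be a finite union of unit lattice cubes $\Delta$. Give each its own weight of size $K$, and let $p_\Delta$ be the corresponding function $p$. Let $\ell=(\log t)^2$, and let $\varphi:U\to[-t,-\ell]$ be $t$-Lipschitz on each $\Delta$. With $m_\Delta=\sup_\Delta e^\varphi$,
\[
\P(E_t(U,\varphi)^c)=\exp\Bigl(-\sum_\Delta\int_\Delta p_\Delta(t,-\varphi(x))dx\Bigr)+O(t^{-\infty})K^2\sum_\Delta m_\Delta\;.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/\lceil\exp((\log t)^{3/2})\rceil$. Both $\delta$ and $\delta^{-C}e^{-\ell}$ are negligible, for any $C$. Divide $U$ into cubes of side $\delta$, and shrink each to a concentric cube $S_k$ of side $\delta-\delta^2$. Write $E_k=E_t(S_k,\varphi)$. The discarded part of $\Delta$ is covered by $O(\delta e^{dt})$ cubes of side $e^{-t}$. By Lemma~\ref{l:apriori}(a), replacing $E_t(U,\varphi)$ by $\bigcup E_k$ therefore costs $O(K\delta\sum m_\Delta)$.

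\textbf{Step 1: pairs.} Let $e^{-u}=\delta^2$. For $k\ne k'$, the events $E_k$ and $E_{k'}$ are independent given $\CF_u$. If $S_k\subset\Delta$, scaling and Lemma~\ref{l:apriori}(a) give
\[
\P(E_k\mid\CF_u)\lesssim Ke^{du}m_\Delta\sup_{S_k}e^{Y_u}\;.
\]
Summing over cells of level $u$ shows that $\E\sup_{S_k}e^{2Y_u}\lesssim\delta^{-C}$. Thus, if $S_{k'}\subset\Delta'$, we have $\P(E_k\cap E_{k'})\lesssim K^2\delta^{-C}m_\Delta m_{\Delta'}$. The same bound holds for $\P(E_k)\P(E_{k'})$, also when $k=k'$.

The event $E_k$ is independent of the family of those $E_{k'}$ with $\operatorname{dist}(S_k,S_{k'})>1$. Since $m_{\Delta'}\le e^{-\ell}$, the Chen--Stein bound (T1) shows that $\P(\bigcap E_k^c)=\exp(-\sum\P(E_k))$ up to the permitted error.

\textbf{Step 2: continuity in the level.} Let $\pi_\Delta(z)=\P(E_t(S_k,-z))$ for $S_k\subset\Delta$. It does not depend on $k$, and it is $\lesssim K\delta^de^{-z}$. Let $N=\gc X_1(x)$, where $x$ is the centre of $S_k$. Then $\operatorname{Cov}(N,Y_t(y))\ge1$ on $S_k$ for large $t$. For $0\le a\le\sqrt d\,t\delta$ and $z\le t$, the Cameron--Martin theorem yields
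\[
\pi_\Delta(z-a)\le\E[e^{aN};E_t(S_k,-z)]\le e^{at}\pi_\Delta(z)+e^{-ct^2}\le\pi_\Delta(z)+O(t^{-\infty})K\delta^de^{-z}\;.
\]
Since $\varphi$ oscillates by at most $\sqrt d\,t\delta$ on a cube of side $\delta$,
\[
\sum_{S_k\subset\Delta}\P(E_k)=\int_\Delta\delta^{-d}\pi_\Delta(-\varphi(x))dx+O(t^{-\infty})Km_\Delta\;.
\]

\textbf{Step 3: conclusion.} We have proved the lemma with $\delta^{-d}\pi_\Delta$ in place of $p_\Delta$. Apply this to a single cube and a constant $\varphi=-z$, and use $1-e^{-v}=v+O(v^2)$. It follows that $p_\Delta(t,z)=\delta^{-d}\pi_\Delta(z)+O(t^{-\infty})K^2e^{-z}$ for $z\in[\ell,t]$. Substituting this back completes the proof.
\end{proof}

\subsection{An asymptotic formula}

\begin{proposition}\label{pr:tail}
Let $F$ have size $K$. There is a number $\frkc\in[0,CK^C]$, depending only on $F$ and on $t$ modulo $\log2$, such that for all $z\ge0$,
\[
t^{3/2}w(t,z)-\frkc z\prec K^C(1+z^3/t)\;.
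\]
\end{proposition}

\begin{proof}
Let $\iota=\log2$. Let $k_s$ be the centred Gaussian density of variance $2ds$, and let $P_s$ denote convolution with $k_s$. Define
\[
A_t=P_\iota w(t,\cdot)-w(t+\iota,\cdot)\;,\qquad\|a\|=\sup|a|+\int(1+z^2)|a(z)|dz\;.
\]

\textbf{Step 1: $w$ almost solves the heat equation.} We claim that
\begin{equation}\label{e:defect}
\|A_t\|\le C_\eps K^C(1+t)^{-3/2+\eps}\;.
\end{equation}
For bounded $t$, Lemma~\ref{l:apriori}(b) and $w\le e^z$ give $\|w(t,\cdot)\|+\|A_t\|\lesssim K^C$. So let $t$ be large, and first take $z\in[3\ell,t/2]$.

Given $\CF_\iota$, the event $E_{t+\iota}(Q_0,-z)$ is a copy of $E_t(2Q_0,\varphi)$ with $\varphi=Y_\iota(\cdot/2)-z$. Lemma~\ref{l:local} applies on $\Omega=\{\sup_{Q_0}(|Y_\iota|+|\nabla Y_\iota|)\le\ell\}$, with exponent
\[
V=e^{-z}\int_{Q_0}w(t,z-Y_\iota(x))W_\iota(dx)\;.
\]
By \eqref{e:tilt}, $\E V=e^{-z}P_\iota w(t,\cdot)(z)$. On $\Omega$ we have $V^2\lesssim K^2e^{-\ell-z}$. Both $V$ and the conditional probability of the event are $\lesssim Ke^{-z}\sup_{Q_0}e^{Y_\iota}$, and $\E[\sup_{Q_0}e^{Y_\iota};\Omega^c]$ is negligible. Therefore $A_t(z)=O(t^{-\infty})K^2$ in this range.

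In the other ranges, Lemma~\ref{l:apriori} and $w\le e^z$ give
\[
|A_t(z)|\lesssim e^z\ \ (z\le-3\ell)\;,\quad A_t(z)\prec K^3t^{-3/2}\ \ (|z|\le3\ell)\;,\quad|A_t(z)|\lesssim K\bigl(K\sqrt t/z\bigr)^{10}\ \ (z\ge t/2)\;.
\]
Together these prove \eqref{e:defect}.

\textbf{Step 2: reflection.} Write $a^o(z)=a(z)-a(-z)$ and $m(a)=\int za(z)dz$. We have $P_sa^o(z)=\int a(y)(k_s(z-y)-k_s(z+y))dy$. Hence, uniformly in $z$,
\begin{equation}\label{e:heat}
|P_sa^o|\lesssim\|a\|(1+s)^{-1}\;,\qquad|P_sa^o+2m(a)k_s'|\lesssim\|a\|s^{-3/2}\;.
\end{equation}
Let $t=t_0+N\iota$ with $t_0\in[0,\iota)$. Telescoping gives
\[
w(t,\cdot)^o=P_{N\iota}w(t_0,\cdot)^o-\sum_{0\le j<N}P_{(N-1-j)\iota}A^o_{t_0+j\iota}\;.
\]
By \eqref{e:defect} and the first bound in \eqref{e:heat}, the terms with $j>N/2$ sum to $\prec K^Ct^{-3/2}$. For the others, use the second bound and $|k'_{(N-1-j)\iota}-k_t'|\lesssim(1+j)t^{-2}$; the initial term is treated in the same way. The series
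\[
m_\infty=m(w(t_0,\cdot))-\sum_{j\ge0}m(A_{t_0+j\iota})
\]
converges, with $|m_\infty|\lesssim K^C$. Its tail beyond $N/2$ is $\prec K^Ct^{-1/2}$, and $|k_t'|\lesssim t^{-1}$. We conclude that
\[
w(t,z)-w(t,-z)+2m_\infty k_t'(z)\prec K^Ct^{-3/2}\;.
\]
For $z\ge0$, Lemma~\ref{l:apriori}(c) absorbs $w(t,-z)$ into the error. Since $-k_t'(z)$ is a constant multiple of $zt^{-3/2}e^{-z^2/(4dt)}$, the estimate follows. Taking $z=t^{1/4}$ shows that $\frkc\ge0$.
\end{proof}

\subsection{Two distant times}

\begin{lemma}\label{l:two}
Let $1\le t\le t'-1\le T$, $z\ge0$ and $|z-z'|\le(\log T)^2$. With large parameter $T$,
\[
\E\Bigl[\bigl(1-e^{-e^{-z/\alpha}M_t(Q_0)}\bigr)\bigl(1-e^{-e^{-z'/\alpha}M_{t'}(Q_0)}\bigr)\Bigr]\prec\frac{e^{-z'}}{(t')^{3/2}}\Bigl(1+\frac z{\sqrt{t\wedge(t'-t)}}\Bigr)\;.
\]
\end{lemma}

\begin{proof}
The left side is $\P(E(Q_0)\cap E'(Q_0))$, where $E(A)=E_t(A,-z)$ and $E'(A)=E_{t'}(A,-z')$ are defined with the weight $1$ and two independent Poisson processes. Let $L=2(\log T)^2$. By Lemma~\ref{l:barrier}, we may restrict to the event that $Y$ stays below $z+L$ on $Q_0$.

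Suppose that $x$ and $y$ realise the two events. Let $j$ be the first element of $\{0,1,\dots,\lfloor t\rfloor,t\}$ with $|x-y|\ge3\sqrt d\,e^{-j}$, and set $j=t$ if there is none. Then $|x-y|\le9\sqrt d\,e^{-j}$. Let $\Delta\ni x$ and $\Delta'\ni y$ be the cells of level $j$. Either they are at distance at least $e^{-j}$, or $j=t$. For any such triple $(j,\Delta,\Delta')$, the events $E(\Delta)$ and $E'(\Delta')$ are independent given $\CF_j$. For each $j$ there are $O(e^{dj})$ triples, and we take a union bound over them.

Put $\bar Y=Y_j(x_\Delta)+O_j(x_\Delta)$, which bounds $Y_j$ on both cells. By scaling,
\[
\P(E(\Delta)\mid\CF_j)\lesssim1\wedge e^{\bar Y-z}\;,\qquad\P(E'(\Delta')\mid\CF_j)\le e^{\bar Y-z'}w(t'-j,z'-\bar Y)\;.
\]
On $\{\bar Y<z-L\}$ the product is $\lesssim e^{-L}e^{\bar Y-z'}$. By \eqref{e:tilt}, these terms contribute $O(T^{-\infty})e^{-z'}$ in total. On the complement, Lemma~\ref{l:apriori}(c) bounds the product by $\prec e^{\bar Y-z'}(1+t'-j)^{-3/2}$. Keeping the constraint $\sup_{s\le j}Y_s(x_\Delta)\le z+L$ and using Lemma~\ref{l:cell}, we obtain a total of
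\[
\prec e^{-z'}\sum_j(1+t'-j)^{-3/2}\min\bigl\{(1+z)(1+j)^{-3/2},(1+j)^{-1}\bigr\}\;.
\]
The sum over $j\le t/2$ is $\prec(t')^{-3/2}$. With $s=t'-t$, the rest is
\[
\lesssim(1+z)t^{-3/2}\min(s^{-1/2},ts^{-3/2})\lesssim(1+z)(t')^{-3/2}(t\wedge s)^{-1/2}\;.\qedhere
\]
\end{proof}

\section{The conditional Laplace functional}\label{s:lap}

\subsection{Setup and removal of the bad cells}

Fix a cube $Q$ with integer vertices. We condition at the times
\[
\CR=\{r_k:k\ge1\}\;,\qquad r_k=\lceil\exp((8/7)^k)\rceil\log2\;,
\]
and write $\P_r,\E_r$ for conditioning on $\CF_r$. To $r\in\CR$ we attach the interval $I_r=[r^{6/5},r^{7/5}]$. Already the smaller intervals $[r^{1.21},r^{1.39}]$ cover a half-line, and every large $t$ lies in at most two of the $I_r$. Moreover, $I_{r_k}\subset[0,r_{k+3}]$ for large $k$. Applying (T2) along each residue class modulo $3$, we see that for events $H_r\in\CF_{\max I_r}$, almost surely,
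\begin{equation}\label{e:BC}
H_r\text{ occurs for infinitely many }r\in\CR\quad\Longleftrightarrow\quad\sum_{r\in\CR}\P_r(H_r)=\infty\;.
\end{equation}

Let $L=(\log r)^3$. The cells of level $r$ in $Q$ are dyadic cubes of side $e^{-r}$. Call a cell \emph{good} if $-L\sqrt r\le Y_r\le-L$ and $e^{-r}|\nabla Y_r|\le r$ throughout it. Let $\CG_r$ be the union of the good cells, and define
\[
\tmu_t=\mu_t|_{\CG_r}\;,\qquad Z_r(dx)=\frac{c_\gamma}{\gc}|Y_r(x)|\one_{\CG_r}(x)W_r(dx)\;,\qquad\Xi_r=1+\sqrt r\,W_r(Q)+\sum_\Delta\sup_\Delta e^{Y_r}\;.
\]
Let $\Omega_r=\{\sup_{s\le r}\sup_QY_s\le L\}$. By Lemma~\ref{l:barrier}, \eqref{e:tilt} and the reflection principle,
\begin{equation}\label{e:Xi}
\P(\Omega_r^c)=O(r^{-\infty})\;,\qquad\E[\Xi_r;\Omega_r]\lesssim L\;.
\end{equation}

\begin{lemma}\label{l:bad}
For $t\in I_r$ and $\eta\in(0,1]$,
\begin{equation}\label{e:bad}
\E\bigl[1-e^{-\mu_t(Q\setminus\CG_r)/\eta}\bigr]\prec\eta^{-\alpha}r^{-3/2}\;.
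\end{equation}
Almost surely, $Z_r(D)\to Z(D)$ for every dyadic cube $D\subset Q$, and for all large $r\in\CR$,
\[
\Xi_r\le L^2\;,\qquad\sup_{t\in I_r}\mu_t(Q\setminus\CG_r)\le r^{-1/30}\;,\qquad\sup_{t\in I_r}\mu_t(Q)\le r^C\;.
\]
\end{lemma}

\begin{proof}
Write $O_\Delta=O_r(x_\Delta)$ and $\bar Y_\Delta=Y_r(x_\Delta)+O_\Delta$. Say that a bad cell has type I if $\bar Y_\Delta>-L$ and $O_\Delta\le L$, and type II otherwise. A cell of type II satisfies $O_\Delta>L$ or $Y_r(x_\Delta)<L-L\sqrt r$. This has negligible probability under $\P_r^{x_\Delta}$. Hence, by \eqref{e:tilt} and Lemma~\ref{l:cell},
\begin{equation}\label{e:types}
\E\Bigl[\sum_{\mathrm I}e^{\bar Y_\Delta};\Omega_r\Bigr]\prec r^{-3/2}\;,\qquad\E\sum_{\mathrm{II}}(1+|Y_r(x_\Delta)|+O_\Delta)e^{\bar Y_\Delta}=O(r^{-\infty})\;.
\end{equation}
By subadditivity and scaling, with $w$ defined by the weight $1$,
\[
\E_r\bigl[1-e^{-\mu_t(Q\setminus\CG_r)/\eta}\bigr]\le\eta^{-\alpha}t^{3/2}\sum_{\Delta\text{ bad}}e^{\bar Y_\Delta}w\bigl(t-r,-\bar Y_\Delta-\tfrac32\log t+\alpha\log\eta\bigr)\;.
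\]
By Lemma~\ref{l:apriori}, the factor $w$ is $\prec t^{-3/2}$ for type I and bounded for type II. This proves \eqref{e:bad}.

Take $\eta=r^{-1/20}$ in \eqref{e:bad} and a union bound over a grid of mesh $1$ in $I_r$. The probability that $\mu_t(Q\setminus\CG_r)>\eta$ at some grid point is $\prec r^{-1/20}$. By Lemma~\ref{l:vol}, growth by a factor $r^{1/60}$ within a unit of time has negligible probability. The Borel--Cantelli lemma gives the bound on $\mu_t(Q\setminus\CG_r)$. The bound on $\mu_t(Q)$ follows in the same way from
\begin{equation}\label{e:crude}
\E[1-e^{-\theta\mu_t(Q)}]\lesssim\theta^\alpha t^{3/2}\qquad(\theta>0)\;,
\end{equation}
which is Lemma~\ref{l:apriori}(a). The bound on $\Xi_r$ follows from \eqref{e:Xi}, since $1/L$ is summable over $\CR$. Finally, \eqref{e:types} shows that $\int_{Q\setminus\CG_r}|Y_r|dW_r\to0$ almost surely, so $Z_r(D)\to Z(D)$ by \eqref{e:crit}.
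\end{proof}

\subsection{Freezing with a relative error}

A \emph{$K$-observable} is a sum $S=\sum_{i\le n}\tmu_{t+s_i}(f_i)$ in which $s_i\in[0,K]$, the times $t$ and $t+s_i$ lie in $I_r$, and the functions $f_i:Q\to[0,K]$ are $\CF_r$-measurable and constant on cells. We put $\CV(S)=Z_r(\Theta_{\mathbf s}(f_1,\dots,f_n))$.

\begin{proposition}\label{pr:main}
The following estimates hold for $2\le K\le r$, with deterministic constants.

(a) If $S$ is a $K$-observable, then $\E_re^{-S}=e^{-V}+O(r^{-\infty})\Xi_r$, where $V\ge0$ and
\[
V-\CV(S)\prec K^C\Xi_rr^{-1/5}\;.
\]

(b) Let $S,S'$ be $K$-observables such that every time in $S'$ exceeds every time in $S$ by at least $u\ge1$. Then $\E_re^{-S-S'}=e^{-V}+O(r^{-\infty})\Xi_r$, where
\[
V-\CV(S)-\CV(S')\prec K^C\Xi_r(r^{-1/5}+u^{-1/2})\;.
\]

(c) For $t\in I_r$ and $1\le H\le r^3$, one has $\P_r(\tmu_t(Q)^\alpha\ge H)\lesssim(Z_r(Q)+\Xi_rr^{-1/6})/H$.
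\end{proposition}

\begin{proof}
\textbf{Step 1: the exponent.} Condition on $\CF_r$ and dilate space by $e^r$. Then $\E_re^{-S}$ takes the form \eqref{e:void} at time $t-r$, on $U=e^r\CG_r$, with
\[
\varphi(e^rx)=Y_r(x)+\tfrac32\log t\;,\qquad F_\Delta=\sum_if_i(x_\Delta)(1+s_i/t)^{\frac3{2\alpha}}F_{s_i}\;.
\]
The definition of good cells ensures that Lemma~\ref{l:local} applies. It gives $\E_re^{-S}=e^{-V}+O(r^{-\infty})\Xi_r$, with
\begin{equation}\label{e:V}
V=t^{3/2}\sum_{\Delta\text{ good}}\int_\Delta w_\Delta\bigl(t-r,|Y_r(x)|-\tfrac32\log t\bigr)W_r(dx)\;.
\end{equation}
This much holds for weights of any size polynomial in $r$. On $\CG_r$ we have $|Y_r|\prec\sqrt r$. Also $r/t\le r^{-1/5}$ and $W_r(Q)\le\Xi_rr^{-1/2}$. Proposition~\ref{pr:tail} therefore yields
\begin{equation}\label{e:Vc}
V-\frac{\gc}{c_\gamma}\sum_\Delta\frkc_\Delta Z_r(\Delta)\prec K^C\Xi_rr^{-1/5}\;.
\end{equation}

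\textbf{Step 2: the constant.} Fix a weight $F=\sum\theta_iF_{s_i}$ and a class modulo $\log2$. Choose $t=r^{13/10}+O(1)$ in that class, and take $f_i=\theta_i(1+s_i/t)^{-3/(2\alpha)}$, so that every $F_\Delta$ equals $F$. By \eqref{e:Vc} and Lemma~\ref{l:bad},
\[
\E e^{-S}\to\E\exp\bigl(-\gc\frkc Z(Q)/c_\gamma\bigr)\;.
\]
By stationarity, $Z$ does not charge $\partial Q$. Theorem~\ref{th:BH} and Lemma~\ref{l:bad} thus identify the same limit as $\E\exp(-\Theta_{\mathbf s}(\theta)Z(Q))$. Hence $\gc\frkc/c_\gamma=\Theta_{\mathbf s}(\theta)$, for every weight and every class. Since $\Theta_{\mathbf s}$ is monotone and homogeneous, the factors $(1+s_i/t)^{3/(2\alpha)}$ change it by a factor $1+O(K/t)$. As $Z_r(Q)\prec\Xi_r$, part (a) follows from \eqref{e:Vc}.

\textbf{Step 3: two groups of times.} Apply \eqref{e:V} to $S+S'$, whose weights have size at most $r^C$. Use
\[
1-e^{-a-a'}=(1-e^{-a})+(1-e^{-a'})-(1-e^{-a})(1-e^{-a'})
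\]
in the definition of $p_\Delta$. The first two terms give the exponents for $S$ and $S'$. In the third, replace all test functions by $K$ and use subadditivity to reduce to pairs of single times. Lemma~\ref{l:two} applies to each pair, the level attached to a time $v$ being $|Y_r(x)|-\frac32\log v-\alpha\log K$. The third term therefore contributes
\[
\prec K\int_{\CG_r}\Bigl(1+\frac{|Y_r|}{\sqrt{r\wedge u}}\Bigr)dW_r\prec K\Xi_r(r\wedge u)^{-1/2}\;,
\]
which proves (b).

\textbf{Step 4: the upper tail.} Repeat Step 1 with the weight $1$ and with $\varphi-\log H$ in place of $\varphi$. This multiplies \eqref{e:V} by $1/H$ and shifts the argument of $w$ by $O(\log r)$, which is absorbed by the error in \eqref{e:Vc}. We obtain the bound in (c) for $\E_r[1-\exp(-H^{-1/\alpha}\tmu_t(Q))]$, and Markov's inequality concludes.
\end{proof}

We also need a rate for the convergence of $Z_r$. For an admissible $f$ with cube $Q$, let $f_r$ equal $f(x_\Delta)$ on each cell $\Delta$. Then $\|f-f_r\|_\infty$ is negligible.

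\begin{lemma}\label{l:rate}
Almost surely, for all large $r\in\CR$,
\[
\sup_{t\in I_r}|\mu_t(f)-\tmu_t(f_r)|\lesssim r^{-1/30}\;,\qquad|Z_r(f_r^\alpha)-Z(f^\alpha)|\le r^{-1/30}\;.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{l:bad}. For the second, let $U_r=\exp(-Z_r(f_r^\alpha))$. Proposition~\ref{pr:main}(a), together with \eqref{e:Xi}, \eqref{e:bad} and \eqref{e:crude}, gives
\[
\E\bigl|\E_r[e^{-j^{1/\alpha}\mu_t(f)}]-U_r^j\bigr|\prec r^{-1/5}\qquad(t\in I_r,\ j=1,2)\;.
\]
Let $r<r'$ be consecutive in $\CR$ and choose $t\in I_r\cap I_{r'}$. Up to errors $\prec r^{-1/5}$,
\[
\E U_{r'}^2=\E e^{-2^{1/\alpha}\mu_t(f)}=\E U_r^2\;,\qquad\E[U_rU_{r'}]=\E[U_re^{-\mu_t(f)}]=\E U_r^2\;.
\]
Thus $\E(U_r-U_{r'})^2\prec r^{-1/5}$, and almost surely $|U_r-U_{r'}|\le r^{-1/15}$ for large $r$. By Lemma~\ref{l:bad}, $U_r\to e^{-Z(f^\alpha)}>0$. Summing the increments and taking logarithms proves the claim.
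\end{proof}

From now on we work on the almost sure events of Lemmas~\ref{l:bad} and~\ref{l:rate}, with $r\in\CR$ larger than a random threshold. The factor $\Xi_r$ can then be dropped from Proposition~\ref{pr:main}(a) and (b).

\section{Proof of Theorem~\ref{th:A}}\label{s:A}

\begin{proof}[Proof of (i)]
Lemma~\ref{l:vol} controls the modulus of continuity of $s\mapsto\log\mu_{t+s}(f)$, uniformly in $t\ge1$, for every non-zero $f\in C_c^+(\R^d)$. The variables $\mu_t(f)$ are tight by Theorem~\ref{th:BH}. Using a countable dense family of functions $f$, we get tightness in $C(\R_+,\CM)$. Theorem~\ref{th:BH} identifies the limit jointly with $X$. For fixed $u$, both $\nu$ and $\nu_{u+\cdot}$ are stable limits of $\mu_{t+u+\cdot}$, which gives shift invariance.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $s_1,\dots,s_n\ge0$ and non-negative dyadic step functions $f_i$ supported in $Q$. Put
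\[
U_t=e^{-\sum_i\tmu_{t+s_i}(f_i)}-e^{-Z_r(\Theta_{\mathbf s}(f))}\;.
\]
By Proposition~\ref{pr:main}, $\E_r[U_tU_{t'}]\prec r^{-1/5}+(1+|t-t'|)^{-1/2}$. Hence, for $T\in[r^{1.21},r^{1.39}]$,
\[
\E_r\Bigl(\frac1T\int_{r^{6/5}}^TU_t\,dt\Bigr)^2\prec r^{-1/5}\;.
\]
Fix $\eta>0$. Apply Chebyshev's inequality to the $O(\log r)$ powers of $1+\eta$ in this range, and then \eqref{e:BC}. Since $|U_t|\le1$ and $\eta$ is arbitrary, the averages tend to zero almost surely, uniformly in $T$. Lemma~\ref{l:bad} now gives
\[
\frac1T\int_1^Te^{-\sum_i\mu_{t+s_i}(f_i)}dt\to e^{-Z(\Theta_{\mathbf s}(f))}\;.
\]
Almost surely this holds for all rational $s_i$ and all step functions with rational values. By monotone approximation it extends to all $f_i\in C_c^+(\R^d)$.

It remains to show that the empirical laws are almost surely tight on path space. Fix $f$ and $a,\delta>0$. Let $H_j$ be the event that $\log\mu_\cdot(f)$ varies by more than $a$ on some subinterval of $[j,j+2]$ of length $\delta$. By Lemma~\ref{l:vol}, $\P(H_j\mid\CF_j)\le C\delta^{-1}e^{-ca^2/\delta}$. Apply the strong law for bounded martingale differences to even and odd $j$ separately. It shows that the upper density of $\{j:H_j\text{ occurs}\}$ obeys the same bound, which vanishes as $\delta\to0$. Together with the convergence of the marginals, this gives tightness. Every limit point is $\mathbf P_Z$, by \eqref{e:nu}.
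\end{proof}

\section{Proof of Theorem~\ref{th:C}}\label{s:C}

\subsection{Two technical lemmas}

For $\lambda>0$, put
\[
x_\lambda=J^{-1}(\lambda)\;,\qquad v_\lambda=\lambda/(1-\alpha)\;,\qquad\theta_\lambda=v_\lambda^{1/\alpha}\;,\qquad q(\lambda)=\lambda^{-1/2}e^{-\lambda}\;.
\]
Note that $\theta_\lambda x_\lambda=\alpha v_\lambda$. The first lemma turns real Laplace transforms into probabilities, losing only a constant factor.

\begin{lemma}\label{l:taub}
Fix $k\in\{1,2\}$, $\eta>0$ and $A\ge1$. Let $\lambda$ be large enough and $\lambda_1,\dots,\lambda_k\in[\lambda,A\lambda]$. Suppose that the random variables $S_1,\dots,S_k\ge0$ satisfy
\[
\bigl|e^{\sum_iu_i^\alpha v_{\lambda_i}}\,\E e^{-\sum_iu_i\theta_{\lambda_i}S_i}-1\bigr|\le e^{-\eta\lambda}\qquad\text{for all }u\in[1/2,2]^k\;.
\]
Then $\P(S_i\le x_{\lambda_i}\text{ for all }i)\lesssim\prod_iq(\lambda_i)$. If $k=1$, the matching lower bound also holds. The constants depend only on $\alpha,\eta,A$.
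\end{lemma}

\begin{proof}
Let $U_i=\theta_{\lambda_i}(S_i-x_{\lambda_i})$, and let $\widehat\P$ be the probability measure with density proportional to $e^{-\sum U_i}$. Then
\begin{equation}\label{e:untilt}
\P(U_i\le0\ \forall i)=(1+o(1))\,e^{-\sum\lambda_i}\,\widehat\E\bigl[e^{\sum U_i};U_i\le0\ \forall i\bigr]\;.
\end{equation}
For $\rho\le1/2$, consider on the polydisc $|\zeta_i|\le\rho$ the analytic functions
\[
\psi(\zeta)=\widehat\E e^{-\zeta\cdot U}\;,\qquad\psi_0(\zeta)=\exp\Bigl(-\sum_iv_{\lambda_i}\bigl((1+\zeta_i)^\alpha-1-\alpha\zeta_i\bigr)\Bigr)\;.
\]
At real points, $|\psi-\psi_0|\lesssim e^{(C\rho^2-\eta)\lambda}$. Since $|\psi(\zeta)|\le\psi(\operatorname{Re}\zeta)$, both functions are $\lesssim e^{C\rho^2\lambda}$ on the whole polydisc. Applying (T3) in each variable gives $|\psi-\psi_0|\lesssim e^{(C\rho^2-\omega^2\eta)\lambda}$ for $|\zeta_i|\le\rho/2$. Fix $\rho$ so small that this is $O(e^{-c\lambda})$ and that $|\psi_0(iy)|\le e^{-c\lambda|y|^2}$ for $y\in[-\rho,\rho]^k$.

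By the concentration inequality in (T4), every unit box contains $U$ with $\widehat\P$-probability $O(\lambda^{-k/2})$. Summing over boxes in \eqref{e:untilt} gives the upper bound.

Now let $k=1$ and $\sigma^2=\alpha\lambda_1$. Since $\psi(0)=\psi_0(0)$, the Schwarz lemma and Taylor's formula give
\[
|\psi(iy)-e^{-\sigma^2y^2/2}|\lesssim|y|e^{-c\lambda}+\lambda|y|^3e^{-c\lambda y^2}\qquad(|y|\le\rho/2)\;.
\]
By the smoothing inequality in (T4), the law of $U$ under $\widehat\P$ is within Kolmogorov distance $O(\lambda^{-1/2})$ of $N(0,\sigma^2)$. For a large constant $b$ we thus have $\widehat\P(-b\le U\le0)\ge\lambda^{-1/2}$. The lower bound follows from \eqref{e:untilt}.
\end{proof}

The second lemma says that averaging over two times strictly increases the scale of the stable law. Let $\chi(s)=\Theta_{(0,s)}(\frac12,\frac12)$.

\begin{lemma}\label{l:chi}
There is $c_0>0$ such that $1+c_0(s\wedge1)\le\chi(s)\le2$ for all $s\ge0$.
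\end{lemma}

\begin{proof}
The upper bound follows from subadditivity. Fix a small $\eta>0$. For large $s$, choose $r\in\CR$ with $r^{\eta/2}\le s\le r^\eta$, and let $t=r^{13/10}$. Evaluate the Laplace transform of $\frac12(\tmu_t(Q)+\tmu_{t+s}(Q))$ in two ways: by Proposition~\ref{pr:main}(a) with $K=r^\eta$, and by (b) with $K=2$. Comparing the results shows that $\chi(s)\to2^{1-\alpha}>1$ as $s\to\infty$.

It remains to consider $s\le s_0$, for fixed $s_0$. For $x\ge0$ one has $(\frac{1+x}2)^\alpha-\frac{1+x^\alpha}2\ge c\min(1,(x-1)^2)$. With $D_s=R_s/R_0-1$, the identity $\E R_s^\alpha=\E R_0^\alpha$ therefore gives
\[
\chi(s)-1\gtrsim\E[R_0^\alpha\min(1,D_s^2)]\;.
\]
Condition on $\Psi$ and let $\pi(dy)=e^{\gamma\Psi(y)}dy/R_0$. Then $R_s/R_0=e^{(\gamma-\gc)^2s/2}N_s$, where $N_s=\int e^{\gamma X_s'-\gamma^2s/2}d\pi$ is a martingale with $d\langle N\rangle_s\le\gamma^2N_s^2ds$. Hence $\E[D_s^4\mid\Psi]\lesssim s^2$.

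The conditional variance of $N_s$ is non-decreasing, and its derivative at zero is
\[
\gamma^2\iint\frkK(x-y)\pi(dx)\pi(dy)\;.
\]
This is positive. Indeed, the Fourier transform of $\frkK$ is non-negative, analytic and non-zero, hence positive almost everywhere, and that of $\pi$ does not vanish near the origin. Thus $\E[D_s^2\mid\Psi]\ge c(\Psi)s$ for $s\le s_0$, with $c(\Psi)>0$. The Paley--Zygmund inequality gives $\E[\min(1,D_s^2)\mid\Psi]\ge c'(\Psi)s$. Integrating over $\Psi$ completes the proof.
\end{proof}

\subsection{The lower envelope}

\begin{proof}[Proof of Theorem~\ref{th:C}(i)]
\textbf{Step 1: reductions.} It suffices to treat functions with $\frac12\log t\le\lambda(t)\le2\log t$ for large $t$. To see this, let $\hat\lambda=(\lambda\vee\frac12\log t)\wedge2\log t$.

If the integral for $\lambda$ converges, monotonicity forces $\lambda(t)\ge\log t$ eventually. Then $\hat\lambda\le\lambda$ eventually, and the integral for $\hat\lambda$ converges. If the integral for $\lambda$ diverges, so does the one for $\hat\lambda$. Indeed, either $\hat\lambda\le\lambda$ eventually, or $\hat\lambda(T)=\frac12\log T$ for arbitrarily large $T$, and then the integral over $[T/2,T]$ is $\gtrsim\sqrt T$. Finally, the convergent case shows that $\Lambda_t(f)<2\log t$ eventually, so that $\Lambda_t(f)\ge\hat\lambda(t)$ implies $\Lambda_t(f)\ge\lambda(t)$ for large $t$.

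For $t\in I_r$, set
\[
S_t=\tmu_t(f_r)/Z_r(f_r^\alpha)^{1/\alpha}\;,\qquad A_t=\{S_t\le x_{\lambda(t)}\}\;.
\]
The errors in Lemma~\ref{l:rate} are negative powers of $r$, whereas $x_\lambda-x_{\lambda+1}\ge(\log r)^{-C}$ when $\lambda\asymp\log r$. The test is unchanged when a constant is added to $\lambda$. It is therefore enough to prove the dichotomy for the events $H_r=\bigcup_{t\in I_r}A_t$.

For Laplace parameters with $\theta^\alpha=O(\log r)$, the main terms in Proposition~\ref{pr:main} are at least $r^{-C}$. The negligible additive errors are then negligible relative errors, and we may take $K\prec1$. So Lemma~\ref{l:taub} applies under $\P_r$ and gives
\begin{equation}\label{e:one}
\P_r(S_t\le x_\lambda)\asymp q(\lambda)\qquad\text{for }t\in I_r\text{ and }\tfrac12\log r\le\lambda\le3\log r\;.
\end{equation}
Let $\mathcal T$ be a regular grid in $I_r$, containing both endpoints, with mesh of order $1/\log r$. Put $\Sigma_r=\sum_{t\in\mathcal T}q(\lambda(t))$. By monotonicity, $\sum_{r\in\CR}\Sigma_r$ converges if and only if the integral in the statement does.

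\textbf{Step 2: the convergent case.} Let $t<t'$ be neighbours in $\mathcal T$, and let $\tau$ be the first time after $t$ at which $S_\tau\le x_{\lambda(t)}$. On $\{\tau\le t'\}$ and given $\CF_\tau$, the variable $S_{t'}$ is a convex functional of the Gaussian field $Y_{t'}-Y_\tau$. Its conditional mean is at most $e^{C/\log r}S_\tau\le x_{\lambda(t)-C'}$. By (T5) and \eqref{e:one},
\[
\P_r(\tau\le t')\le2\P_r(S_{t'}\le x_{\lambda(t)-C'})\lesssim q(\lambda(t))\;.
\]
Hence $\P_r(H_r)\lesssim\Sigma_r$, and \eqref{e:BC} concludes.

\textbf{Step 3: the divergent case.} Let $N=\sum_{t\in\mathcal T}\one_{A_t}$, so that $\E_rN\asymp\Sigma_r$. Fix a small $\eta>0$, and consider $t<t'$ in $\mathcal T$ with $s=t'-t$. If $s\ge r^\eta$, then Proposition~\ref{pr:main}(b) and Lemma~\ref{l:taub} with $k=2$ give
\[
\P_r(A_t\cap A_{t'})\lesssim q(\lambda(t))\,q(\lambda(t'))\;.
\]
If $s<r^\eta$, let $\bar S=(S_t+S_{t'})/(2\chi(s)^{1/\alpha})$. By Proposition~\ref{pr:main}(a) with $K=r^\eta$, this variable satisfies the hypothesis of Lemma~\ref{l:taub}, provided that $\eta$ is small. On $A_t\cap A_{t'}$ we have $J(\bar S)\ge\chi(s)^{1/(1-\alpha)}\lambda(t)$. Lemma~\ref{l:chi} thus yields
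\[
\P_r(A_t\cap A_{t'})\lesssim q(\lambda(t))\,e^{-\frac12c_0(s\wedge1)\log r}\;.
\]
If $\eta<c_0/2$, the exponential factors have bounded sum over these $t'$. Therefore $\E_rN^2\lesssim\Sigma_r+\Sigma_r^2$, and $\P_r(H_r)\ge\P_r(N>0)\gtrsim1\wedge\Sigma_r$. Again \eqref{e:BC} concludes.
\end{proof}

\subsection{The upper envelope}

\begin{proof}[Proof of Theorem~\ref{th:C}(ii)]
The function $f$ lies between positive multiples of the indicators of two cubes, and the test is unchanged when $h$ is multiplied by a constant. So it suffices to decide whether $\mu_t(Q)^\alpha\ge h(t)$ for arbitrarily large $t$, where $h>0$ is non-decreasing.

\textbf{The convergent case.} We may assume that $Q$ has integer vertices and that $h(t)\le t^2$. Lemma~\ref{l:vol} at a first passage time, followed by Proposition~\ref{pr:main}(c), gives for $[t,t+1]\subset I_r$
\[
\P_r\Bigl(\sup_{u\in[t,t+1]}\tmu_u(Q)^\alpha\ge\tfrac12h(t)\Bigr)\le2\P_r\bigl(\tmu_{t+1}(Q)^\alpha\ge ch(t)\bigr)\lesssim\frac{1+Z_r(Q)}{h(t)}\;.
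\]
Sum over integers $t$, and use \eqref{e:BC} and Lemma~\ref{l:bad}.

\textbf{The divergent case.} Let $Q$ be any cube, and abbreviate $M_t=M_t(Q)$ and $W_t=W_t(Q)$. For $A\ge2$, large $T$, and $\eps>0$ with $|\log\eps|\le T^{1/4}$, let
\[
\sigma=\inf\{t\ge T:M_t^\alpha\ge\eps\}\;,\qquad\tau=\sigma\wedge AT\;,\qquad\pi=\P(\sigma\le AT\mid\CF_T)\;.
\]
We claim that, for a suitable constant $A$, with probability tending to one as $T\to\infty$,
\begin{equation}\label{e:hit}
\pi\ge c\min(1,W_T/\eps)\;.
\end{equation}
In proving this, all expectations are conditional on $\CF_T$, and implicit constants do not depend on $A$. We may assume that $\sigma>T$ and $\eps\pi\le W_T$, since otherwise \eqref{e:hit} is clear. We may also assume that $\sup_Q|\nabla Y_T|\le e^{2T}$, since this has probability tending to one.

Let $p=\min(2,1/\alpha)$ and $N_t=\int_Qe^{pY_t+dt}dx$. This process has drift $d(p-1)^2N_t$, and
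\[
N_t\le\eps^{p-1}W_t+\eps^{p-1/\alpha}M_t\;.
\]
On $\{\sigma\le AT\}$ we have $M_\tau=\eps^{1/\alpha}$. On the complement, $M_\tau\le\eps^{1/\alpha-1}M_{AT}^\alpha$. Summing over cells of level $AT$, on which $Y_T$ has bounded oscillation, gives $\E M_{AT}^\alpha\le\sum_\Delta\E\sup_\Delta e^{Y_{AT}}\lesssim W_T$. Optional stopping now yields
\begin{equation}\label{e:occ}
\E\int_T^\tau N_t\,dt\lesssim\E N_\tau\lesssim\eps^{p-1}W_T\;.
\end{equation}

For a cell $\Delta$ of level $t\in[T,\tau]$, Jensen's inequality gives $W_t(\Delta)\le M_t(\Delta)^\alpha\le\eps$ and $\sum_\Delta W_t(\Delta)^p\le N_t$. By the finite range of $\frkK$,
\[
d\langle W\rangle_t\lesssim\sum_\Delta W_t(\Delta)^2dt\le\eps^{2-p}N_t\,dt\;.
\]
Together with \eqref{e:occ}, this shows that $\E W_\tau^2\lesssim W_T^2+\eps W_T$.

Next, $\E[W_{AT};\sigma>AT]=\int_Q\P^x_{AT}(\sigma>AT)W_T(dx)$. Let $\Gamma$ be the time that $B=Y_\cdot(x)$ spends above $\log\eps$ during $[T,AT]$. By the law of Brownian hitting times and the arcsine law,
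\[
\P_{AT}^x(\Gamma\le\sqrt T)\lesssim(|Y_T(x)|+T^{1/4})/\sqrt{AT}\;.
\]
By Markov's inequality and \eqref{e:occ},
\[
\int_Q\P_{AT}^x(\Gamma>\sqrt T,\sigma>AT)W_T(dx)\le\frac1{\sqrt T}\,\E\int_T^\tau\eps^{1-p}N_t\,dt\lesssim\frac{W_T}{\sqrt T}\;.
\]
By \eqref{e:crit} and Lemma~\ref{l:barrier}, $\int_Q(|Y_T|+T^{1/4})dW_T$ and $\sqrt TW_T$ converge in probability to positive constant multiples of $\mu_{\gc}(Q)$. We can thus fix $A$ so that $\E[W_{AT};\sigma>AT]\le W_T/2$ with probability tending to one. Since $\E W_\tau=W_T$, we then have
\[
W_T/2\le\E[W_\tau;\sigma\le AT]\lesssim\sqrt{\pi(W_T^2+\eps W_T)}\;,
\]
which is \eqref{e:hit}.

Finally, take $T=T_k=A^k$ and $\eps=h(T_{k+1})T_k^{-3/2}$, and write $\pi_k$ for the corresponding $\pi$. On $\{\sigma\le T_{k+1}\}$ one has $\mu_\sigma(Q)^\alpha\ge h(\sigma)$. The numbers $a_k=1\wedge(T_k/h(T_{k+1}))$ have infinite sum. This remains true if we keep only those $k$ with $h(T_{k+1})\le T_k^2$, for which $|\log\eps|\le T_k^{1/4}$ eventually. By \eqref{e:hit} and \eqref{e:crit}, there are events $G_k$ with $\P(G_k)\to1$ on which $\pi_k\ge c(1\wedge\mu_{\gc}(Q))a_k$. The ratio $\sum_{k\le j}a_k\one_{G_k}/\sum_{k\le j}a_k$ tends to one in $L^1$, so $\sum\pi_k=\infty$ almost surely. We conclude by (T2).
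\end{proof}

\section{Proof of Theorem~\ref{th:B} and Corollary~\ref{co:D}}\label{s:B}

Apply Theorem~\ref{th:C}(i) with $\lambda(t)=1+(1+\eta)\log t$, for arbitrary $\eta>0$, and take $\theta=(\log t)^{1/\alpha}$ in the definition of $\Lambda_t$. For every admissible $f$ we obtain, almost surely,
\begin{equation}\label{e:dual}
\limsup_{t\to\infty}\bigl(Z(f^\alpha)-\xi_t(f)\bigr)\le1\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:B}]
\textbf{Step 1: every limit point satisfies $\CJ\le1$.} Use \eqref{e:dual} for a countable dense family. Any limit point $m$ then satisfies $Z(f^\alpha)-m(f)\le1$ for all $f\in C_c^+(\R^d)$. By approximation in $L^1(m+Z)$, the same holds for bounded Borel $f\ge0$ with compact support. Let $\rho=dm/dZ$ and take
\[
f=\bigl(j\wedge(\alpha/\rho)^{1/(1-\alpha)}\bigr)\one_{B(0,j)}\;,
\]
set to zero on a $Z$-null set carrying the singular part of $m$. Letting $j\to\infty$ gives $\CJ(m)\le1$ by monotone convergence.

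\textbf{Step 2: reduction to step densities.} Let $\CJ(m)\le1$. Choose a large cube $Q$ with integer vertices and a fine partition $\mathcal P$ of it into dyadic cubes. Choose a function $g>0$ on $Q$, constant and rational on each $D\in\mathcal P$, such that $\rho_D=\alpha g|_D^{\alpha-1}$ is slightly larger than $m(D)/Z(D)$. Since $J$ is convex and strictly decreasing,
\[
(1-\alpha)Z(g^\alpha)=\sum_DZ(D)J(\rho_D)<\sum_DZ(D)J\Bigl(\frac{m(D)}{Z(D)}\Bigr)\le\CJ(m)\le1\;.
\]
There are only countably many triples $(Q,\mathcal P,g)$. It therefore suffices to prove the following for a deterministic triple and a rational $\eta>0$. Almost surely on $\{(1-\alpha)Z(g^\alpha)<1-3\eta\}$, there are arbitrarily large $t$ such that $|\xi_t(D)-\rho_DZ(D)|\le2\eta$ for all $D\in\mathcal P$.

\textbf{Step 3: a tilted second moment.} Let $T=r^{13/10}$, and let $\mathcal T$ be a grid of mesh $T^\eta$ in $[T,2T]$. For $t\in\mathcal T$, define
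\[
\widetilde\xi_t=(\log T)^{\frac{1-\alpha}\alpha}\tmu_t\;,\qquad H_t=T^{Z_r(g^\alpha)-\widetilde\xi_t(g)}\;.
\]
The numbers $Z_r(g^\alpha)$ stay bounded, so negligible errors remain negligible after multiplication by $T^{2Z_r(g^\alpha)}$. Proposition~\ref{pr:main} gives $\E_rH_t\to1$ and $\E_r[H_tH_{t'}]\to1$, uniformly over distinct $t,t'\in\mathcal T$. For $a\ge0$ and $D\in\mathcal P$, it also gives
\[
\E_r\bigl[H_te^{-a\widetilde\xi_t(D)}\bigr]=\exp\Bigl(-\log T\;Z_r\bigl((g+a\one_D/\log T)^\alpha-g^\alpha\bigr)\Bigr)+o(1)\to e^{-a\rho_DZ(D)}\;.
\]
So $\widetilde\xi_t(D)\to\rho_DZ(D)$ in probability under the law tilted by $H_t$, uniformly in $t$.

Let $G_t$ be the event that $|\widetilde\xi_t(D)-\rho_DZ_r(D)|\le\eta$ for all $D$ and that $\widetilde\xi_t(g)\ge\alpha Z_r(g^\alpha)-\eta$. Then $\E_r[H_t;G_t]\to1$ uniformly. On the event fixed in Step 2, we also have $H_t\one_{G_t}\le T^{1-2\eta}$ for large $r$. The average of $H_t\one_{G_t}$ over $\mathcal T$ thus has conditional mean $1+o(1)$ and conditional second moment at most $1+o(1)+O(T^{-\eta})$. Hence $\P_r(\bigcup_{t\in\mathcal T}G_t)\to1$. By \eqref{e:BC}, these unions occur infinitely often. Lemma~\ref{l:bad} allows us to replace $\widetilde\xi_t$ by $\xi_t$ and $Z_r$ by $Z$, which completes the proof.
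\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:D}]
By Theorem~\ref{th:C}(i), $\limsup\Lambda_t(\one_Q)/\log t=1$. This is equivalent to the stated value of the lower limit. Let $m$ be a weak limit point of $\xi_t|_Q$ along a sequence realising it. By \eqref{e:dual} for a countable dense family, $Z(f^\alpha)-m(f)\le1$ for all continuous $f\ge0$ on $Q$. The supremum over constant $f$ equals $J(m(Q)/Z(Q)^{1/\alpha})=1$, and is attained at some constant $\theta>0$. The derivative of $f\mapsto Z(f^\alpha)-m(f)$ therefore vanishes at $f=\theta$. This means that $m=\alpha\theta^{\alpha-1}Z|_Q$.
\end{proof}

\appendix
\section{Toolbox}\label{s:tools}

\begin{itemize}
\item[(T1)] \emph{Chen--Stein bound} \cite[Theorem~1]{AGG}. Let $(E_k)$ be finitely many events, and let $\mathcal N_k\ni k$ be index sets such that $E_k$ is independent of the family $(E_j)_{j\notin\mathcal N_k}$. Then
\[
\Bigl|\P\Bigl(\bigcap_kE_k^c\Bigr)-e^{-\sum_k\P(E_k)}\Bigr|\le\sum_k\sum_{j\in\mathcal N_k}\P(E_k)\P(E_j)+\sum_k\sum_{j\in\mathcal N_k\setminus\{k\}}\P(E_k\cap E_j)\;.
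\]

\item[(T2)] \emph{L\'evy's Borel--Cantelli lemma.} Let $(\mathcal H_k)$ be a filtration and $E_k\in\mathcal H_{k+1}$. Almost surely, infinitely many $E_k$ occur if and only if $\sum_k\P(E_k\mid\mathcal H_k)=\infty$.

\item[(T3)] \emph{Two-constants theorem}, applied to half-discs. There is an absolute constant $\omega\in(0,1)$ with the following property. Let $g$ be analytic near $\{|\zeta|\le\rho\}$, bounded there by $M$, and bounded by $\delta M$ on $[-\rho,\rho]$, where $\delta\le1$. Then $|g|\le\delta^\omega M$ on $\{|\zeta|\le\rho/2\}$.

\item[(T4)] \emph{Esseen's inequalities} \cite{Ess}, \cite[Section~XVI.3]{Fel}. Let $U\in\R^k$ have characteristic function $\phi$, and let $a>0$. Every unit box contains $U$ with probability at most $C_{a,k}\int_{[-a,a]^k}|\phi|$. If $k=1$, the Kolmogorov distance from the law of $U$ to $N(0,\sigma^2)$ is at most
\[
C\int_{-a}^a|\phi(y)-e^{-\sigma^2y^2/2}|\frac{dy}{|y|}+\frac C{a\sigma}\;.
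\]

\item[(T5)] \emph{Kwapie\'n's inequality} \cite{Kwa}. Let $G$ be a Gaussian vector in a separable Banach space, and let $\Phi$ be continuous and convex with $\Phi(G)$ integrable. Then $\P(\Phi(G)\le\E\Phi(G))\ge1/2$.
\end{itemize}

\end{document}
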